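\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{remi}{Reminder}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lift}{\operatorname{Lift}}
\newcommand{\ep}{\varepsilon}

\title{A Kontsevich integral for coloured knots and links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Kontsevich integral for links in a closed $3$--manifold whose fundamental group maps onto a group $G$. Its values are Jacobi diagrams which record holonomy. It exists and is unique for every acyclic system of coefficients. For finite $G$ and coefficients $\Q G$ it exists exactly when the $G$--cover is a rational homology sphere. We prove a Dehn surgery formula and a covering formula. This gives a non-commutative Kontsevich invariant of $p$--coloured knots whose regular dihedral covers are rational homology spheres, and perturbative link invariants to all orders at acyclic flat connections.
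\end{abstract}

\maketitle

\section{Introduction}

A \emph{$G$--colouring} of a connected manifold is a homomorphism $\rho$ of its fundamental group onto a group $G$. We identify it with the corresponding principal $G$--bundle. A \emph{$G$--coloured knot} is a knot in $S^3$ with a $G$--colouring of its complement. Fox's $p$--colourings are the dihedral case.

Moskovich \cite{Mos06} classified $3$-- and $5$--coloured knots up to surgery in $\ker\rho$, and this work was continued in \cite{LW,KM,Mos11}. Its stated purpose was to obtain a non-commutative Kontsevich invariant of coloured knots, and more generally invariants which expand around a non-trivial flat connection. A surgery presentation does not by itself give such an invariant. One also needs a Kontsevich integral for links in the base manifold which remembers their holonomy. In this paper we construct that integral.

Fix a $\Q$--algebra $\Lambda$ with an anti-involution, and a homomorphism $G\to\Lambda^\times$ under which $\bar g=g^{-1}$. A closed connected oriented $G$--coloured $3$--manifold $(M,\rho)$ is \emph{non-degenerate} if one of the following holds.
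\begin{itemize}
\item[(a)] $H^*(M;\Lambda)=0$. Here $G$ is arbitrary.
\item[(b)] $G$ is finite, $\Lambda$ is a quotient of $\Q G$, and $H^1(M;\Lambda)=0$.
\end{itemize}
For $\Lambda=\Q G$, condition (b) says that the $G$--cover of $M$ is a rational homology sphere.

Let $\A(L)$ be the space of Jacobi diagrams on a link $L$, with beads from $G$ on $L$ and beads from $\Lambda$ on the dashed edges. By a \emph{Kontsevich integral on $(M,\rho)$} we mean an invariant which, inside each handlebody in $M$, is the usual Kontsevich integral with a group-like correction inserted along the handles. Definition \ref{D:KI} makes this precise. Our main result is the following.

\begin{thm}\label{T:main}
A non-degenerate $(M,\rho)$ carries exactly one Kontsevich integral $Z_M$. It assigns a group-like isotopy invariant $Z_M(L)\in\A(L)$ to every framed oriented link $L\subset M$, with the following properties.
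\begin{enumerate}
\item The value of $Z_M$ on a singular link with $n$ double points is its chord diagram, with its holonomy, plus terms of degree greater than $n$.
\item If surgery on a framed link $J$ in $\ker\rho$ gives a non-degenerate manifold $M_J$, then $Z_{M_J}(L)$ is obtained from $Z_M(J\cup L)$ by formal Gaussian integration.
\item If $G=1$ and $\Lambda=\Q$, then $Z_M(L)$ is the Kontsevich--LMO invariant of $(M,L)$.
\item If $G$ is finite and $\Lambda=\Q G$, then the invariant of the preimage of $L$ in the cover belonging to a subgroup of $G$ is the sum of all lifts of $Z_M(L)$.
\end{enumerate}
\end{thm}

Throughout, the Kontsevich--LMO invariant of $(M,L)$ means its \AA rhus integral \cite{BGRT} divided by that of $M$. For finite $G$ and $\Lambda=\Q G$ the hypothesis of Theorem \ref{T:main} is also necessary (Corollary \ref{C:link}).

For the proof we take a Heegaard handlebody of $M$ and look for a correction which makes the integral invariant under slides over the $2$--handles. Section \ref{S:states} sets up such corrections, and Section \ref{S:compare} shows that their leading terms transform like twisted cohomology. In Section \ref{S:closed} we prove two identities for the leading failure of invariance. One compares two layers of attaching curves, and the other sweeps a loop across the $3$--handle. Together they allow the failure to be cancelled, in exactly one way. The procedure is an explicit recursion, finite in each degree. Section \ref{S:surgery} treats surgery.

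Section \ref{S:appl} contains the applications. The first is to coloured knots. Write $\mu$ and $\ell$ for the meridian and longitude of a knot.

\begin{thm}\label{T:knots}
Let $(K,\rho)$ be a knot coloured by a finite group $G$. Suppose that $\rho(\ell)$ is a power of $\rho(\mu)$ and that the regular branched cover is a rational homology sphere. For all but finitely many integers $s$ with $\rho(\mu^s\ell)=1$, the result $M_s$ of $s$--surgery on $K$ is non-degenerate over $\Q G$. The invariant
$$Z_s(K,\rho):=Z_{M_s}(\mu)\in\A(S^1)$$
determines the Kontsevich--LMO invariant of the covering link in every branched cover associated to $\rho$, regular or irregular.
\end{thm}

The assumption on $\ell$ holds for every metabelian group, because $\ell$ lies in the second commutator subgroup of the knot group. So the theorem applies to all the finite groups studied in \cite{Mos06,KM,Mos11}, and it requires no choice of base knots. The second application is a power series invariant of links at any acyclic flat connection, such as the holonomy of a closed hyperbolic manifold.

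The closest earlier work is the Kontsevich integral in thickened surfaces and handlebodies of Andersen--Mattes--Reshetikhin \cite{AMR}, Lieberum \cite{Lie04} and Habiro--Massuyeau \cite{HM}, and the invariant of boundary links of Garoufalidis--Kricker \cite{GK}. Section \ref{S:states} is a variant of \cite{HM}, and its gauge relation is a group-like form of the vertex relation of Murakami--Ohtsuki \cite{MO}. The kernels in Section \ref{S:compare} are composed as in Cheptea--Habiro--Massuyeau \cite{CHM}. Our integration is that of \cite{BGRT}, with beads as in \cite{GK}. Configuration space integrals give invariants of closed manifolds at acyclic connections \cite{AS,BC}; see \cite{KW} for the two-loop term with group ring coefficients. For links, March\'e \cite{Mar} studied the first order of the expansion of the Kauffman bracket at a representation.

We do not prove a rationality theorem for the loop expansion of $Z_s$, and we do not compare $Z_M$ with configuration space integrals. It would also be interesting to remove the assumption on $\ell$ from Theorem \ref{T:knots}.

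\section{States on a coloured handlebody}\label{S:states}

\subsection{Diagrams}

Let $X$ be a compact oriented $1$--manifold. The space $\A(X)$ is spanned over $\Q$ by Jacobi diagrams on $X$ with beads from $\Lambda$ on the dashed edges and beads from $G$ on the skeleton $X$. It is completed by \emph{degree}, which is half the number of vertices. We impose AS, IHX, STU and the usual bead relations \cite{GL,GK}. Thus beads are linear, adjacent beads multiply, and reversing an edge conjugates its beads. A bead from $G$ may be pushed through any vertex, on or off the skeleton, onto the other two edges there. We sometimes allow \emph{spectators}, which are free legs labelled by auxiliary letters.

Suppose that $X$ consists of arcs, with the product of the beads on each arc prescribed. We push these beads to the terminal ends. The Poincar\'e--Birkhoff--Witt isomorphism \cite{BN}, whose proof takes place next to the skeleton, then identifies $\A(X)$ with the space of diagrams with free legs labelled by the arcs. This is a completed polynomial algebra under disjoint union, and its group-like elements are the exponentials of series of connected diagrams. The symbols $\exp$ and $\log$ always refer to this algebra. The \emph{order} of a diagram with free legs is its number of trivalent vertices. A connected diagram of order $0$ is a \emph{strut}.

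To \emph{cable} an arc is to replace it by parallel copies with prescribed orientations, each leg by the signed sum of legs on the copies, and each bead by beads on all the copies. The empty cable deletes the arc and kills diagrams with a leg on it. We shall often use the standard consequence of the relations that
\begin{equation}\label{E:comm}
\text{a cabled leg or bead commutes with any bead-free diagram on the cable.}
\end{equation}

\begin{remi}
Fix a rational even associator. Let $Z$ be the resulting Kontsevich integral of framed $q$--tangles, which assigns $\nu^{1/2}$ to each cup and cap, where $\nu$ is the value of the unknot. Then $Z$ is group-like, respects composition and juxtaposition, and commutes with cabling any component (Le--Murakami \cite{LM}).
\end{remi}

\subsection{States}

A \emph{handlebody}, not necessarily connected, will come as a union of cubes and $1$--handles. The handles have oriented cores. Their feet lie in a parenthesised row on the top face of each cube. A framed link gives a handlebody with one cube and one handle for each component.

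A handlebody is \emph{coloured} if it carries a principal $G$--bundle trivialised over the cubes, so that each core has a holonomy in $G$. An \emph{embedding} means an orientation-preserving embedding together with an isomorphism of bundles. It need not respect cubes.

\begin{defn}
A \emph{state} on a coloured handlebody is a group-like diagram series on its cores, with the given holonomies, in which every dashed component has a leg.

Let $Y$ be such a series on the cores and on one extra arc $\xi$ of trivial holonomy. Let $\ep Y$ be the result of deleting $\xi$. Given a cube, let $\ad Y$ be the result of cabling $\xi$ along the row of feet on that cube and prolonging the cores by these copies. \emph{Gauge equivalence} of states is generated by $\ep Y\sim\ad Y$.
\end{defn}

Let $\Psi$ be a state on $V$. Let $T\subset V$ be a framed oriented tangle whose ends lie, parenthesised, on the bottom faces of the cubes. Arrange that $T$ meets each handle in a cable of its core, and parenthesise these cables. The part $T^\circ$ of $T$ inside the cubes consists of $q$--tangles. Define $\Psi(T)\in\A(T)$ by gluing the corresponding cable of $\Psi$ on top of $Z(T^\circ)$. It is group-like.

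\begin{lem}
$\Psi(T)$ depends only on the isotopy class of $T$.
\end{lem}

\begin{proof}
It suffices to check that an elementary $q$--tangle may be carried through a handle. If the state on that core is $\nu^{1/2}$, its cable is $Z$ of a cabled cap, and the required identity is the isotopy invariance of $Z$. A general state differs from this one by further legs and beads on the core. By \eqref{E:comm} their cables may be moved past the elementary tangle, so the identity persists.
\end{proof}

Now let $f\colon U\to V$ be an embedding. Join each cube of $U$ to a bottom face of $V$ by a framed arc, its \emph{tether}, and drag the cube along it until it stands on that face. The cores of $U$ become a tangle $T$. The bundle isomorphism compares the two trivialisations at the ends of $T$, and we record this by beads there. Then $\Psi(T)$ is a state on $U$, which we call $f^*\Psi$.

\begin{lem}\label{L:functor}
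The gauge class of $f^*\Psi$ depends only on the gauge class of $\Psi$ and the isotopy class of $f$. On gauge classes $(fh)^*=h^*f^*$. For a link $L\subset U$ we have $(f^*\Psi)(L)=\Psi(f(L))$, and this depends only on the gauge class of $\Psi$.
\end{lem}

\begin{proof}
Draw the cubes of $U$ as small upright boxes inside the cubes of $V$. The tangle $T$ is obtained from this picture by cabling the tethers. Evaluate the picture with uncabled tethers by the same rule as a tangle, computing $Z$ slice by slice and assigning $1$ to the boxes. This gives a group-like series $Y$ on the cores and the tethers. After we insert cancelling beads at the boxes, the tethers have trivial holonomy.

Since $Z$ commutes with cabling, $f^*\Psi$ is obtained from $Y$ by applying $\ad$ for each tether. Applying $\ep$ instead gives the value of the picture without tethers. So the gauge class of $f^*\Psi$ is independent of the tethers. An isotopy of $f$ carries tethers along, which proves isotopy invariance.

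A cable of $\xi$ on top of a cube of $V$ may be moved to the bottom of that cube by \eqref{E:comm}. There it acts by $\ad$ on the cubes of $U$ which stand on that face, and by $\ep$ if there are none. This proves both statements on the gauge class of $\Psi$.

Finally, the image of a tangle $T'\subset U$ is a cable of $T$ with $T'^\circ$ attached below it. The remaining formulae therefore follow from the cabling property of $Z$.
\end{proof}

\begin{defn}\label{D:KI}
A \emph{Kontsevich integral on $(M,\rho)$} assigns a gauge class of states $Z_M(j)$ to each isotopy class of embeddings $j\colon U\to M$ of a coloured handlebody, in such a way that
$$Z_M(jf)=f^*Z_M(j)\quad\text{for every embedding } f\colon U'\to U.$$
We also write $Z_M(U)$ for $Z_M(j)$. The element $Z_M(L)\in\A(L)$ is the value of $Z_M(U)$ on $L$, for any $U$ containing $L$.
\end{defn}

\section{Comparing two states}\label{S:compare}

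In this section all handlebodies have one cube, and all cohomology has coefficients in $\Lambda$.

Let $C(V)$ be the right $\Lambda$--module of cocycles $u\colon\pi_1V\to\Lambda$, so that $u(ww')=u(w)+\rho(w)u(w')$. It has a basis $q_i$ dual to the cores. We regard a leg on the $i$th core, followed by a bead $\lambda$, as a leg labelled by $q_i\lambda$. Diagrams with legs labelled by a module can be \emph{relabelled} by any homomorphism of modules.

Let $\Theta$ be a map of states and $\theta$ a map of label modules. We say that $\Theta$ has \emph{linear part} $\theta$ if the following holds for all $k\geq0$. Whenever $\log\Psi'-\log\Psi$ is a sum $\delta$ of diagrams of order $k$ plus terms of higher order, $\log\Theta\Psi'-\log\Theta\Psi$ is $\theta\delta$ plus terms of higher order.

\begin{lem}\label{L:linear}
For a fixed tether, $f^*$ has as its linear part the restriction $C(V)\to C(U)$. The linear part of $\ad$ fixes $C(V)$ and sends the label $\xi$ to the coboundary $\kappa(w)=1-\rho(w)$. The linear part of concatenating two arcs of trivial holonomy identifies their labels.
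\end{lem}

\begin{proof}
Let $\Theta$ be one of these maps. Apply it to the exponential of the sum of the struts joining the $i$th input arc to a spectator $a_i$. We call the result $\mathcal K$ the \emph{kernel} of $\Theta$. Then $\Theta\Psi$ is the sum of all ways to glue all the legs of $\Psi$ to all the corresponding spectators of $\mathcal K$.

The kernel is group-like. It has no strut between two spectators, since each component has an output leg. Its struts from spectators to output arcs form the matrix of the stated map. For $f^*$, for example, a leg on the $i$th core is distributed with signs over the passages of a core $w$ of $U$ through the $i$th handle, and picks up the preceding holonomy. The sum is the Fox derivative $q_i(w)$.

Since $\mathcal K$ and $\Psi$ are exponentials, $\log\Theta\Psi$ is the sum of the connected gluings. Order is additive under gluing. So a connected gluing of order $k$ which involves a term of $\delta$ has each leg of that term glued to a strut of $\mathcal K$, and each such strut ends in an output leg. These gluings sum to $\theta\delta$.
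\end{proof}

The same proof shows that struts which join the input arcs to a spectator, or to an arc not involved in $\Theta$, are relabelled by $\theta$.

Assume now that $G$ and $\Lambda$ admit a non-degenerate manifold. Put $e=0$ in case (a), and $e=|G|^{-1}\sum g\in\Lambda$ in case (b). Call $V$ \emph{full} if its holonomies generate $G$.

For full $V$, the map $\lambda\mapsto\kappa\lambda$ is a split injection $(1-e)\Lambda\to C(V)$ onto the coboundaries. In case (b) this follows from semisimplicity. In case (a) the cellular cochain complex of the manifold is contractible. Hence the elements $1-g$ generate $\Lambda$ as a left ideal, and $g$ may be restricted to any generating set.

Choose a complement $C_0\cong H^1(V)$ to the coboundaries.

\begin{lem}\label{L:normal}
Every state $\Psi$ on a full handlebody is gauge equivalent to exactly one state $\Pi\Psi$ with all legs in $C_0$. The linear part of $\Pi$ is the projection to $C_0$.
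\end{lem}

\begin{proof}
Let $\Phi$ be the restriction of $\ad$ to diagrams whose $\xi$--legs lie in $(1-e)\Lambda$ and whose other legs lie in $C_0$. It preserves degree, and it is an invertible relabelling plus terms which raise the order. So it is an isomorphism of coalgebras. Put $\Pi=\ep\Phi^{-1}$. Then $\Pi\Psi\sim\Psi$, the map $\Pi$ fixes states with legs in $C_0$, and it has the stated linear part.

It remains to show that $\Pi(\ad Y)=\Pi(\ep Y)$ for every $Y$. Apply $\Phi^{-1}$ to the cores of $Y$ and concatenate the two extra arcs. This reduces us to the case in which the legs of $Y$ on the cores lie in $C_0$. We must then prove $\Pi(\ad Y)=\ep Y$. In case (a) this is the definition of $\Pi$.

In case (b), write $Y$ as the concatenation of a series $Y'$ with two extra arcs. The outer arc $\xi'$ is to have legs in $(1-e)\Lambda$, and the inner arc $\xi''$ legs in $e\Lambda$. This is possible because concatenation is again an invertible relabelling plus terms of higher order.

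An edge which ends in the bead $e$ can be slid past any bead, since $ge=e$ and $G$ spans $\Lambda$. By STU, a leg of $\xi''$ therefore acts by being attached to each leg on the cores in turn, and this keeps those legs in $C_0$. Hence
$$\Pi(\ad Y)=\ad_{\xi''}(\ep_{\xi'}Y').$$
Consider a term on the right with a leg on $\xi''$, and let all such legs but the outermost act first. The last one is then attached, in turn, to every other leg of a diagram. By IHX and sliding, the sum of its attachments to \emph{all} legs, including its own, is zero. The attachment to its own leg is a loop with the bead $e=\bar e$, which vanishes by AS. So the term is zero. What remains is $\ep_{\xi''}\ep_{\xi'}Y'=\ep Y$.
\end{proof}

\begin{notation}
For gauge classes on a full handlebody $V$, write $\Psi'-\Psi$ for $\log\Pi\Psi'-\log\Pi\Psi$, with legs labelled by $H^1(V)$. Write $\Psi'-\Psi\equiv_k\delta$ if $\delta$ has order $k$ and the two sides agree up to terms of higher order.
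\end{notation}

Lemmata \ref{L:linear} and \ref{L:normal} give:

\begin{cor}\label{C:diff}
Let $f\colon U\to V$ be an embedding of full handlebodies, inducing $f^\sharp\colon H^1(V)\to H^1(U)$. If $\Psi'-\Psi\equiv_k\delta$, then $f^*\Psi'-f^*\Psi\equiv_k f^\sharp\delta$.
\end{cor}

\section{Closed manifolds}\label{S:closed}

In this section we prove that $Z_M$ exists and is unique. We state three lemmata, deduce the result from them, and prove them afterwards.

Build $M$ from a one-cube handlebody $V$ by attaching $2$--handles along curves $r_1,\dots,r_g$ and then one $3$--handle. Note that $V$ is full. Join the curves $r_j$ to a point $*$ by disjoint arcs in $\partial V$, and let $R$ be a regular neighbourhood of the curves and arcs. It is a disc with $g$ holes, and the bundle is trivial over it.

Let $V^-$ be $V$ minus a collar. Let $U_n$ consist of $V^-$ and $n$ thickened copies of $R$ at different depths in the collar, all joined by a vertical tube at $*$. We call these copies \emph{layers}. Each $U_n$ is a full handlebody, and we give it a structure with one cube. There are two embeddings
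$$\tau,\tau_0\colon U_1\to V.$$
The first is the inclusion. The second fills the holes of the layer, which turns $U_1$ into a regular neighbourhood of $V^-$, and then identifies this neighbourhood with $V$.

\begin{lem}\label{L:slide}
Every embedding $U\to M$ is isotopic to one in $V$. Two embeddings in $V$ are isotopic in $M$ if and only if they are related by isotopies in $V$ and replacements $\tau_0h\leftrightarrow\tau h$, where $h\colon U\to U_1$.
\end{lem}

Put $E=H^1(V)$ and $P=C^2(M;\Lambda)=\Lambda^g$. The cellular coboundaries give maps
$$E\overset{d}{\longrightarrow}P\overset{d'}{\longrightarrow}\Lambda .$$
Evaluation on the curves $r_j$ in the layers identifies $H^1(U_n)$ with $P^n\oplus E$. We have $\tau^\sharp u=(du,u)$ and $\tau_0^\sharp u=(0,u)$.

Suppose that $\Psi$ is a state on $V$ and that
\begin{equation}\label{E:defect}
\tau^*\Psi-\tau_0^*\Psi\equiv_k D .
\end{equation}
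The legs of $D$ lie in $P\oplus E$. For maps $\phi\colon P\to N$ and $\psi\colon E\to N$ into any right module, write $D(\phi,\psi)$ for the relabelling of $D$ by $(p,u)\mapsto\phi p+\psi u$.

\begin{lem}\label{L:layers}
$D(\phi'+\phi,\psi)=D(\phi',\psi+\phi d)+D(\phi,\psi)$.
\end{lem}

\begin{lem}\label{L:sphere}
$D(\chi d',\psi)=0$ for every $\chi\colon\Lambda\to N$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{T:main} (existence, uniqueness and part (1))]
By Lemmata \ref{L:functor} and \ref{L:slide}, a Kontsevich integral on $(M,\rho)$ is the same thing as a gauge class $\Psi$ on $V$ such that
\begin{equation}\label{E:master}
\tau^*\Psi=\tau_0^*\Psi .
\end{equation}
Its value on $U\to M$ is $f^*\Psi$, for any isotopic embedding $f\colon U\to V$. So we must show that \eqref{E:master} has exactly one solution.

There are maps $\sigma\colon P\to E$ and $\sigma'\colon\Lambda\to P$ with
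$$\sigma d=1,\qquad d\sigma+\sigma'd'=1 .$$
In case (a) they come from a contraction of the cochain complex. In case (b) they exist because $\Lambda$ is semisimple and $H^1(M)=H^2(M)=0$, the latter by duality.

\emph{Existence.} Suppose that \eqref{E:defect} holds, as it does for $k=0$ and any $\Psi$. Write $\phi=\phi\sigma'd'+\phi d\sigma$. Lemmata \ref{L:layers} and \ref{L:sphere} give
$$D(\phi,\psi)=D(\phi\sigma'd',\psi+\phi d)+D(\phi d\sigma,\psi)=D(\phi d\sigma,\psi).$$
Put $\delta=D(\sigma,0)$. It has legs in $E$, and we write $\delta(\psi)$ for its relabelling by $\psi$. By Lemma \ref{L:layers} again,
$$\delta(\psi+\phi d)=D(\phi d\sigma+\psi\sigma,0)=D(\phi d\sigma,\psi)+D(\psi\sigma,0)=D(\phi,\psi)+\delta(\psi).$$
Thus $D=\tau^\sharp\delta-\tau_0^\sharp\delta$.

Replace $\Psi$ by $\exp(\log\Pi\Psi-\delta)$. By Corollary \ref{C:diff}, the two sides of \eqref{E:master} now agree through order $k$, and we may repeat the step with $k+1$. A connected diagram of order $k$ has degree between $k/2$ and $k+1$. So each correction is a finite sum, and the corrections converge to a solution.

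\emph{Uniqueness.} Let $\Psi$ and $\Psi'$ be solutions with $\Psi'-\Psi\equiv_k\delta$. Corollary \ref{C:diff} gives $\delta(\psi+\phi d)=\delta(\psi)$. Take $\psi=1$ and $\phi=-\sigma$. Then $\delta=\delta(0)$, which is zero because every term of $\delta$ has a leg. By induction on $k$ we have $\Psi'=\Psi$.

For part (1), put the singular link in $V$ with its double points in the cube. Each double point contributes a chord plus terms of higher degree. The degree $0$ part of $\Psi$ supplies the holonomy.
\end{proof}

\subsection{Slides}

We shall use the following observation several times.
\begin{itemize}
\item[($\dagger$)] Suppose that attaching $2$--handles along certain curves turns $U$ into a regular neighbourhood of $V^-$. Then any two embeddings of $U$ which agree on $V^-$ and extend over these $2$--handles are isotopic.
\end{itemize}
This is the uniqueness of regular neighbourhoods.

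\begin{proof}[Proof of Lemma \ref{L:slide}]
The holes of the layer can be filled using the $2$--handles of $M$. So $\tau$ and $\tau_0$ are isotopic in $M$ by ($\dagger$).

By general position, $U$ can be pushed off the spine of $M-V$, and an isotopy of $U$ crosses that spine finitely often. Each crossing replaces a core of $U$ by its band sum with a copy of some $r_j$. Put that copy in the upper part of the layer. Push $U$ and the band into $V^-$, except for the last piece of the band, which rises vertically to $r_j$. Drag this vertical piece along $R$ into the tube, so that the band continues in the lower part of the layer.

This gives an embedding $h\colon U\to U_1$ for which $\tau h$ is the band sum. In $\tau_0h$ the copy of $r_j$ bounds a disc which misses everything else. The band then retracts, and we recover the original embedding.
\end{proof}

\subsection{Two layers}

\begin{proof}[Proof of Lemma \ref{L:layers}]
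There are three embeddings $\alpha,\beta,\gamma\colon U_2\to U_1$. The embedding $\alpha$ puts both layers inside the single layer of $U_1$. The embedding $\beta$ absorbs the inner layer into $V^-$. The embedding $\gamma$ fills the holes of the outer layer and shrinks it away. Up to isotopy,
$$\tau\alpha=\tau\beta,\qquad \tau_0\beta=\tau\gamma,\qquad \tau_0\gamma=\tau_0\alpha .$$
The first pair are the inclusion. The second pair fill the outer layer and include the rest. The third pair fill both layers, and agree by ($\dagger$). Therefore
$$(\tau\alpha)^*\Psi-(\tau_0\alpha)^*\Psi=\bigl((\tau\beta)^*\Psi-(\tau_0\beta)^*\Psi\bigr)+\bigl((\tau\gamma)^*\Psi-(\tau_0\gamma)^*\Psi\bigr).$$
Corollary \ref{C:diff} now gives $\alpha^\sharp D=\beta^\sharp D+\gamma^\sharp D$. Listing the outer layer first, we have
$$\alpha^\sharp(p,u)=(p,p,u),\qquad\beta^\sharp(p,u)=(p,du,u),\qquad\gamma^\sharp(p,u)=(0,p,u).$$
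Relabelling by $(p',p,u)\mapsto\phi'p'+\phi p+\psi u$ proves the lemma.
\end{proof}

\subsection{The attaching sphere}

\begin{proof}[Proof of Lemma \ref{L:sphere}]
Let $c$ be a small circle on a level surface of the collar. Let $U$ consist of $V^-$, a neighbourhood of $c$, and a vertical tube joining them. Evaluation on $c$ gives $H^1(U)=\Lambda\oplus E$.

Cutting the level surface along the $r_j$ leaves a sphere with $2g$ holes. Slide $c$ over the $2g$ boundary circles in turn, along disjoint bands in this surface. We obtain embeddings $f_0,\dots,f_{2g}\colon U\to V$. In both $f_0$ and $f_{2g}$ the curve $c$, with the surface framing, bounds a disc in the level surface. The discs lie on opposite sides of $c$, but their boundaries are isotopic on $\partial U$ by passing over the side of $c$ away from the tube. So $f_0$ and $f_{2g}$ are isotopic in $V$, by ($\dagger$).

As in Lemma \ref{L:slide}, write $f_{i-1}=\tau_0h_i$ and $f_i=\tau h_i$. The loop $h_i(c)$ consists of $f_{i-1}(c)$, pushed into $V^-$, and the $i$th boundary circle, placed in the layer. Let $b_i\colon P\to\Lambda$ be evaluation on that circle, based along its band. By induction on $i$,
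$$h_i^\sharp(p,u)=\bigl(b_ip+(b_1+\dots+b_{i-1})du,\ u\bigr).$$
The $2g$ circles record the passages of the attaching sphere of the $3$--handle over the $2$--handles. Hence $b_1+\dots+b_{2g}=d'$, for a suitable orientation and lift of that handle.

The differences $f_i^*\Psi-f_{i-1}^*\Psi$ sum to zero. Corollary \ref{C:diff} and Lemma \ref{L:layers} therefore give
$$0=\sum_{i=1}^{2g}D\bigl(\chi b_i,\ \psi+\chi(b_1+\dots+b_{i-1})d\bigr)=D(\chi d',\psi).\qedhere$$
\end{proof}

\section{Surgery in $\ker\rho$}\label{S:surgery}

Let $J\subset M$ be a framed link whose components lie in $\ker\rho$. We regard it as a handlebody with cores $x_1,\dots,x_n$. The surgered manifold $M_J$ inherits a colouring. Write the strut part of $\log Z_M(J)$ as $\frac12S$, where $S$ is a Hermitian matrix over $\Lambda$.

\subsection{Linking numbers}

\begin{lem}\label{L:link}
Let $Z_M$ be a Kontsevich integral on $(M,\rho)$, and let $X$ be the exterior of $J$. There are classes $u_j\in H^1(X;\Lambda)$ which take the value $\delta_{ij}$ on the $i$th meridian and $S_{ij}$ on the $i$th framed longitude.
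\end{lem}

\begin{proof}
The coefficient of the strut between two knots in $\ker\rho$ is gauge invariant, because $\kappa=0$ for trivial holonomy. It is therefore an isotopy invariant.

Build $X$ by attaching $2$--handles to a one-cube handlebody $W$, and choose a state representing $Z_M(J\sqcup W)$. Its struts from $W$ to $x_j$ define a cocycle $u_j\in C(W)$. By the remark after Lemma \ref{L:linear}, the strut between $x_j$ and a knot $w\subset W$ in $\ker\rho$ has coefficient $u_j(w)$.

If $w$ is an attaching curve, it is isotopic to a small distant unknot, so $u_j(w)=0$. Thus $u_j$ extends over $X$. The values on meridians and longitudes may be computed in a neighbourhood of $J$. A meridian does not pass through a handle, and $Z$ joins it by one strut to its own core. A longitude is obtained by doubling the core, which gives $S_{ij}$.
\end{proof}

\begin{cor}\label{C:link}
If $M$ and $M_J$ are non-degenerate, then $S$ is invertible. If $G$ is finite, $\Lambda=\Q G$ and $(M,\rho)$ carries a Kontsevich integral, then $M$ is non-degenerate.
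\end{cor}

\begin{proof}
In the first case, evaluation on the meridians is an isomorphism $H^1(X)\to H^2(M,X)=\Lambda^n$. Evaluation on the longitudes is likewise an isomorphism onto $H^2(M_J,X)$. The matrix $S$ compares the two.

In the second case, Lemma \ref{L:link} shows that $H^2(M,X)\to H^2(M)$ is zero for every knot in $\ker\rho$. By duality, the lifts of all such knots are rationally null-homologous in the $G$--cover. These lifts generate its first homology.
\end{proof}

\subsection{Integration}

Let $S$ be invertible, and let $F=\exp(\frac12S)F_0$, where $F_0$ has no strut between two $x$--legs. Following \cite{BGRT,GK}, we define $\int F\,dx$ by gluing the $x$--legs of $F_0$ in pairs in all ways, inserting the entries of $-S^{-1}$. This takes group-like series to group-like series.

\begin{lem}\label{L:int}\hfill
\begin{enumerate}
\item Suppose that $F_0$ has one distinguished leg $\bullet$, which is not joined by a strut to an $x$--leg. Let $\operatorname{div}_iF$ be the sum of all ways to glue $\bullet$ to an $x_i$--leg of $F$. Then $\int\operatorname{div}_iF\,dx=0$.
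\item The integral is unchanged by the relabelling $x_i\mapsto x_i+y$, where $y$ is not an integration variable.
\item The integral of a state is unchanged by gauge equivalence at a cube of $J$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\bullet$ is glued to a strut of $\exp(\frac12S)$, integration joins the other end of that strut through $-S^{-1}$ to a leg of $F_0$. These terms cancel those in which $\bullet$ is glued directly to $F_0$.

(2) The derivative in $t$ of the relabelling $x_i\mapsto x_i+ty$ is a divergence, with $\bullet$ on a strut ending in $y$.

(3) Given $Y$, multiply each $\xi$--leg by $t$ and apply $\ad$ at the cube of $x_i$. This gives a family from $\ep Y$ to $\ad Y$ in which $S$ is constant. Its derivative is obtained by singling out one $\xi$--leg and attaching it to each $x_i$--leg in turn. End that $\xi$--leg instead in a fork with legs $x_i$ and $\bullet$. The divergence of the result is the same sum, plus a term in which the fork closes into a loop. That term vanishes by AS, so (1) applies.
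\end{proof}

For a state $Y$, let $\check Y$ be the result of inserting $\nu^{3/2}$ on each core $x_i$. One factor $\nu^{1/2}$ accounts for the cup which closes the core.

\begin{remi}
Let $\gamma$ be an uncoloured $q$--tangle in a cube, and let $J$ be a link in its complement with non-singular linking matrix. Insert an extra $\nu$ on each component of $J$ in $Z(J\cup\gamma)$, and integrate over $J$. The result is unchanged when a component of $\gamma$ slides over a component of $J$ \cite{BGRT,CHM}.
\end{remi}

We now deduce the coloured version of this fact from the uncoloured one.

\begin{lem}\label{L:handle}
Let $x=x_i$ and $y$ be cores of trivial holonomy, whose feet form a parenthesised block $(xx)(yy)$ on one cube of a handlebody $W$. Suppose that $y$ is not an integration variable. Let $\eta\colon W\to W$ be the standard embedding which slides $y$ over $x$. Then
$$\int(\eta^*Y)\check{}\ dx=\int\check Y\,dx$$
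for every state $Y$ with invertible $S$.
\end{lem}

\begin{proof}
By an \emph{operator} we mean a series of bead-free diagrams without struts, with legs labelled $x$, $y$, $\partial_x$ and $\partial_y$. It acts by gluing all its $\partial$--legs to some of the corresponding legs of its argument.

Both maps $Y\mapsto(\eta^*Y)\check{}$ and $Y\mapsto\check Y$ act on the arcs $x$ and $y$ by bead-free kernels. They have the same effect on the other arcs, which we absorb into $Y$. The strut parts of the two kernels are the relabelling $x\mapsto x+y$ and the identity. So the first map is an operator followed by this relabelling, and the second is an operator. By Lemma \ref{L:int}(2), the difference of the two integrals is $\int QY\,dx$ for an operator $Q$ which does not depend on $Y$, $G$ or $\Lambda$.

By Lemma \ref{L:int}(1), a $\partial_x$--leg of $Q$ may be replaced by minus the sum of its gluings to the $x$--legs of $Q$. This preserves order. So we may assume that $Q=Q(x,y,\partial_y)$ has no $\partial_x$--legs. We claim that then $Q=0$.

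Take $Y=Z(T)$, where $T$ is an uncoloured tangle of four arcs $x,y,b,b'$ with their ends in adjacent pairs on the bottom of a cube. Let $x$ have framing $1$, let $\operatorname{lk}(x,b)=\operatorname{lk}(y,b')=1$, and let all other framings and linking numbers vanish. By the Reminder and Lemma \ref{L:int}(3), $\int QY\,dx=0$.

Suppose that $Q\neq0$, and let $Q_0$ be its part of lowest order. The part of $\int QY\,dx$ of that order involves only the struts of $Y$. It is an exponential of struts times
$$Q_0(-b,y,b')+\text{terms obtained by gluing some $x$--legs of $Q_0$ in pairs}.$$
The terms of $Q_0$ with the most legs cannot cancel here. This contradiction proves the claim.
\end{proof}

\begin{prop}\label{P:surgery}
Let $M$ and $M_J$ be non-degenerate. For every handlebody $U\subset M-J$, the class $Z_{M_J}(U)$ is obtained from
$$\int\check Z_M(J\sqcup U)\,dx$$
by discarding all diagrams which have a component without legs.
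\end{prop}

\begin{proof}
By Corollary \ref{C:link} and Lemma \ref{L:int}(3), the formula defines a gauge class on $U$. It is invariant under isotopy in $M-J$. It is compatible with embeddings $U'\to U$, because these do not affect the cores of $J$.

Every handlebody in $M_J$ can be pushed into $M-J$, uniquely up to isotopy and slides of its cores over components of $J$. By the uniqueness in Theorem \ref{T:main}, it remains to prove invariance under such a slide.

Let $W$ be a neighbourhood of $J$, of $U$, of the band of the slide, and of a small trivial loop $y$ at the band. Give $W$ a cube at the band, carrying the feet of the component $x$, those of $y$, and those of the two halves of the sliding core. Embed $J\sqcup U$ in $W$ by a map $h$ which sends the sliding core once round $y$. In $M$, the embeddings $h$ and $\eta h$ are the positions before and after the slide.

In the tangle of $h$ the two ends of $x$ run straight down together. Their descent is a tether, which by Lemma \ref{L:int}(3) may be deleted under the integral. So for any state $Y$ on $W$,
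$$\int(h^*Y)\check{}\ dx=(h|_U)^*\int\check Y\,dx .$$
Apply this to $Y=Z_M(W)$ and to $\eta^*Y$, and use Lemma \ref{L:handle}.
\end{proof}

This proves part (2) of Theorem \ref{T:main}. For uncoloured $S^3$ we may take $V$ to be a cube, so $Z_{S^3}=Z$. Proposition \ref{P:surgery} then becomes the definition of the Kontsevich--LMO invariant, which proves part (3).

\section{Applications}\label{S:appl}

\subsection{Covering links}

Let $G$ be finite and $\Lambda=\Q G$. For a subgroup $H\subset G$, let $M_H\to M$ be the cover with fibre $G/H$. It is $H$--coloured, and it is non-degenerate over $\Q H$ whenever $M$ is non-degenerate.

A diagram with beads in $G$ is a graph carrying a $G$--bundle, and so it has a cover with fibre $G/H$. Define its \emph{lift} to be the sum over all sections of this cover above the dashed part. Each section is a diagram on the lifted skeleton, with beads in $H$. Compare \cite{Lie04,GK2}.

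The map $\Lift$ respects the relations. The only point to check is STU, where the terms with the two legs on different sheets cancel. Sections are chosen independently over the dashed components, so $\Lift$ preserves group-like series. Part (4) of Theorem \ref{T:main} is the following formula.

\begin{prop}\label{P:cover}
If $\tilde L\subset M_H$ is the preimage of $L$, then $Z_{M_H}(\tilde L)=\Lift Z_M(L)$.
\end{prop}

\begin{proof}
Lifting commutes with cabling and gluing, so it preserves gauge equivalence. On a bead-free diagram it is the iterated coproduct. It therefore takes the group-like series $Z(T^\circ)$ to one copy of $Z(T^\circ)$ on each sheet. Hence $\Lift(\Psi(T))=(\Lift\Psi)(\tilde T)$ for every tangle $T$ in a handlebody.

Let $\Psi$ solve \eqref{E:master}. The state $\Lift\Psi$ on the Heegaard handlebody $\tilde V\subset M_H$ then satisfies
$$\tilde\tau^*\Lift\Psi\sim\tilde\tau_0^*\Lift\Psi .$$
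By the proof of Lemma \ref{L:slide}, every slide over a lift of $r_j$ has the form $\tilde\tau_0h\leftrightarrow\tilde\tau h$. So $\Lift\Psi$ defines a Kontsevich integral on $M_H$, and by uniqueness it is $Z_{M_H}$.
\end{proof}

Uniqueness also shows that setting all beads of $Z_{M_H}$ equal to $1$ gives the Kontsevich integral of the uncoloured manifold $M_H$. By part (3), this is the Kontsevich--LMO invariant.

\subsection{An invariant for coloured knots}

\begin{proof}[Proof of Theorem \ref{T:knots}]
Let $m$ be the order of $\rho(\mu)$, and choose $s_0$ with $\rho(\mu^{s_0}\ell)=1$. The slopes in question are $s=s_0+km$.

Each boundary torus of the $G$--cover of the knot exterior has the basis $\mu^m$, $\mu^{s_0}\ell$. Thus the $G$--cover of $M_s$ is an integral surgery on the covering link in the regular branched cover. Its rational linking matrix is $A+kI$, where $A$ does not depend on $k$. This is singular for only finitely many $k$, which proves the first assertion.

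In $M_s$ the curve $\mu$, with the framing from the boundary torus, is isotopic to the core of the surgery torus. For $H\subset G$, Proposition \ref{P:cover} gives the Kontsevich--LMO invariant of its preimage $\tilde\mu\subset(M_s)_H$. The exterior of $\tilde\mu$ is the corresponding unbranched cover of the exterior of $K$.

The branched cover and its covering link are recovered by refilling the solid tori around $\tilde\mu$. Each refilling, together with its new core, can be presented by an integral surgery link and one further curve in the solid torus. These patterns depend only on $G$, $H$, $s$ and $\rho(\mu)$.

The invariant of such a satellite is obtained by cabling that of $\tilde\mu$ and inserting $Z$ of the patterns. This is well defined on diagrams on circles, by \eqref{E:comm}. The branched cover is a quotient of a rational homology sphere by an orientation-preserving finite group action, so it is non-degenerate, and Proposition \ref{P:surgery} applies with the trivial group. Finally, the integral of an uncoloured non-degenerate Gaussian depends only on its image in the space of diagrams on circles \cite{BL}. So the result is determined by $Z_s(K,\rho)$.
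\end{proof}

For $H=G$ we recover the Kontsevich integral of $K$. For a $p$--coloured knot the slopes $s$ are the even integers. Here $Z_s$ determines the linking numbers in the regular and irregular dihedral covers. By \cite{Lie00} it also determines the Alexander polynomial of every null-homologous branch curve in them. The homological hypothesis holds, for example, for every $p$--coloured $2$--bridge knot, since its regular dihedral cover covers a lens space.

Suppose that $(K,\rho)$ is presented by surgery on a link $J\subset\ker\rho_0$ in the complement of a base knot $(K_0,\rho_0)$, as in \cite{Mos06,KM}. Then $M_s$ is the result of surgery on $J$ in the corresponding filling of $K_0$. If both fillings are non-degenerate, Proposition \ref{P:surgery} computes $Z_s(K,\rho)$ from this presentation. The answer depends neither on $J$ nor on the base knot.

\subsection{Flat connections}

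Let $\mathbf G$ be a linear algebraic group over a field $F$ of characteristic zero, whose Lie algebra $\mathfrak g$ has an invariant non-degenerate symmetric form. Let $\rho\colon\pi_1M\to\mathbf G(F)$ satisfy $H^*(M;\mathfrak g)=0$. Take $G$ to be the image of $\rho$ and $\Lambda=\operatorname{End}_F\mathfrak g$, with the adjoint as its involution. As a $G$--module, $\Lambda$ is a sum of copies of $\mathfrak g$, so we are in case (a).

Label the components $L_i$ of a framed link by representations $R_i$ of $\mathbf G$. The usual Lie algebra weight system \cite{BN} extends to $\A(L)$ by letting each bead act on $\mathfrak g$ or on $R_i$. Weight a diagram of degree $n$ by $\hbar^n$. Then $Z_M(L)$ becomes an isotopy invariant
$$\prod_i\operatorname{tr}_{R_i}\rho(L_i)+O(\hbar)\ \in\ F[[\hbar]],$$
which is computed from any Heegaard diagram of $M$ by the recursion of Section \ref{S:closed}. By Calabi--Weil rigidity, this applies to every link in every closed oriented hyperbolic $3$--manifold, with $\rho$ a lift of the holonomy to $SL_2(\mathbb C)$.

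\end{document}
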